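# Exact delocalization energies of staggered N-leg random M-mer lattices, and their absence for generic periodic stripes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all delocalization energies of the staggered N-leg random M-mer model of Sedrakyan, Kestner and Das Sarma, for every N, M and coupling. The list is necessary and sufficient. It reproduces the values previously obtained numerically and contains further ones, including interband resonances at which the transfer matrices do not commute. One such resonance gives wide dimer lattices a band-center conductance proportional to N, uniformly in length and disorder realization. We also prove that transverse periodicity does not by itself produce delocalization. For two natural classes of Z_m-symmetric ladders and almost all couplings, the localization length is finite at every energy unless a single chain decouples.

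## I. Introduction

Cold-atom experiments have made Anderson localization observable in controlled potentials [1]. Correlated disorder offers a particularly sharp test, because in the random dimer chain the localization length diverges at isolated energies [2].

Sedrakyan, Kestner and Das Sarma (SKD) [3] proposed realizing this chain, and N-leg versions of it, in optical lattices. Their vertical stripe model separates into chains, and they gave a sufficient resonance condition for it. Their main nonseparable example was the staggered model, in which the potential alternates in sign from leg to leg. They located its delocalization energies numerically for N, M ∈ {2,3}. They attributed these energies to the Z₂ periodicity across the legs, and expected any Z_m periodicity to act similarly.

The closest exact results concern single chains or ladders that separate into chains. De Bièvre and Germinet [4] found all zeros of the Lyapunov exponent of the dimer chain. Jitomirskaya, Schulz-Baldes and Stolz [5] studied polymer chains at energies where the transfer matrices commute, and noted that such energies are nongeneric. Sedrakyan and Ossipov [6] treated the two-leg vertical stripe model. Extended states can also be engineered by decoupling a channel [7] or by long-range correlations [8].

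For coupled channels, positivity of the exponents is usually proved with the criterion of Goldsheid and Margulis [9]. Boumaza and Stolz [10] verified it for two coupled strings using rational independence of wave numbers, an idea we borrow. That argument leaves out a countable set of energies, and isolated energies are exactly what matters here.

We obtain three results:

1. A complete list of the delocalization energies of the staggered model (Theorem 1).
2. A length-independent conductance bound proportional to N (Theorem 2).
3. Absence of delocalization at all energies for generic periodic stripes (Theorem 3), which disproves the expectation that the symmetry suffices.

Section II treats the single chain and Sec. III the ladders. Section IV concludes. The longer proofs are in the Appendices.

## II. 1D random M-mer model

We set the intraleg hopping to 1. The chain has site energies ±ε, with ε > 0, constant on consecutive blocks of M sites. Blocks are independent and identically distributed. Throughout, every allowed block has positive probability, and the probabilities are otherwise arbitrary.

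Define

$$T(X)=\begin{pmatrix}X&-1\\1&0\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

For a number x = 2cos k,

$$T(x)^M=\beta(x)+u(x)\left(\tfrac x2\sigma_z+J\right),\qquad \beta(x)=\cos Mk,\quad u(x)=\frac{\sin Mk}{\sin k}.\tag{1}$$

Both β and u are polynomials in x. We call x *resonant* if x = 2cos(πq/M) for an integer 0 < q < M. In that case T(x)^M = ±1.

Otherwise the eigenvectors of T(x)^M are (λ,1), with λ + 1/λ = x. Hence two distinct nonresonant values give matrices with no common eigenvector.

**Proposition 1.** The Lyapunov exponent of the chain vanishes at E if and only if, for one of the labelings {x,x′} = {E−ε, E+ε}, either

- x is resonant and |x′| ≤ 2, or
- β(x) = 0, and in addition β(x′) = 0 or xx′ = 4.

For M = 2 this is the result of Ref. [4]. The same reasoning covers all M (Appendix A).

## III. N-leg lattices with stripe disorder

The ladder equation is

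$$\psi_{n+1}+\psi_{n-1}+A_n\psi_n=E\psi_n,\qquad A_n=t_\perp S+\mathrm{diag}(\epsilon_{n,1},\dots,\epsilon_{n,N}),\tag{2}$$

where t⊥ > 0 and $S_{ij}=\delta_{i,j\pm1}$. The rung matrix $A_n$ is constant on independent blocks of M columns, so each block has transfer matrix $T(E-A)^M$.

Let $\gamma_1\ge\dots\ge\gamma_N\ge0$ be the nonnegative Lyapunov exponents. As in Ref. [3], the localization length is $\xi=1/\gamma_N$, and E is a *delocalization energy* if $\gamma_N(E)=0$.

The eigenvectors of $t_\perp S$ are $\phi_l(i)\propto\sin\frac{\pi li}{N+1}$, with eigenvalues $\tau_l=2t_\perp\cos\frac{\pi l}{N+1}$.

### A. Vertical stripe model

When $\epsilon_{n,i}$ does not depend on i, the modes $\phi_l$ decouple. The delocalization energies are those of Proposition 1, shifted by the $\tau_l$. At any fixed energy, the number of delocalized modes is therefore bounded independently of N.

### B. Staggered vertical stripe model

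Now let $\epsilon_{n,i}=(-1)^is_n\epsilon$, with $s_n=\pm1$. Multiplication by $(-1)^i$ sends $\phi_l$ to $-\phi_{N+1-l}$. The ladder thus splits into two-channel blocks, labeled by $l=1,\dots,\lfloor N/2\rfloor$, with

$$A_s=\tau\sigma_z+s\epsilon\,\sigma_x,\qquad \tau=\tau_l>0 .\tag{3}$$

For odd N, the middle mode also splits off as the chain of Sec. II.

Put $r=\sqrt{\tau^2+\epsilon^2}$. When |E| + r < 2, define 0 < k₂ < k₁ < π by

$$E-r=2\cos k_1,\qquad E+r=2\cos k_2 .$$

**Theorem 1.** The smaller exponent of the block (3) vanishes at E if and only if one of the following holds. Both exponents then vanish.

**(A)** For an integer 0 < q < M,

$$E=\pm r+2\cos\frac{\pi q}{M},\qquad |E|+r\le2 .$$

**(B)** For an integer 0 < j < M,

$$E=\cot\frac{\pi j}{M}\,\sqrt{4\sin^2\frac{\pi j}{M}-r^2},\qquad r^2\le2\tau\sin^2\frac{\pi j}{M}.$$

**(C)** |E| + r < 2 and cos Mk₁ = cos Mk₂ = 0.

**(D)** |E| + r < 2, M(k₁−k₂) is an odd multiple of π, cos 2Mk₁ = 0, and

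$$\epsilon^2\sin^2\frac{k_1+k_2}{2}=\tau^2\sin k_1\sin k_2 .$$

The delocalization energies of the ladder are those of its blocks, together with those of Proposition 1 when N is odd.

The proof is in Appendix B. In family (A), one channel of each M-mer is transparent. Family (B) is an interband resonance, M(k₁+k₂) ∈ 2πℤ. At a typical point of (B), the transfer matrices generate a nonabelian subgroup of SU(2). In both families, strict inequality implies that all products of transfer matrices stay bounded.

The other two families require fine tuning. For given M, (C) occurs at finitely many r, and (D) at finitely many pairs (ε,τ).

For dimers, the complete list for one block is:

- E = ±r, if r ≤ 1;
- E = 0, if r² ≤ 2τ or r² = 2;
- E² = 1 − 1/√2, if ε² = 1/2 and τ² = (1+√2)/2.

For ε = 1/2 and t⊥ = 1, Theorem 1 compares with Ref. [3] as follows.

| N, M | Quoted by SKD | Complete set |
|---|---|---|
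| 2, 2 | 0 | 0 |
| 2, 3 | ±0.12 | ±(√5/2 − 1), ±√(7/12) |
| 3, 2 | ±0.5 | ±1/2, 0 |
| 3, 3 | ±0.5 | ±1/2, ±3/2 |

The set is always finite. In particular, the broad window of long states that SKD observed for 1.5 ≲ E ≲ 3 is not a band of delocalized states.

### C. Conductance of wide staggered lattices

For even M, the member j = M/2 of family (B) lies at E = 0 for every block with r² ≤ 2τ. A finite fraction of all channels can therefore delocalize at the same energy, which cannot happen for vertical stripes.

**Theorem 2.** Let M be even. Attach clean N-leg leads, with the same hoppings, to any finite sequence of staggered M-mers. At E = 0, the dimensionless Landauer conductance satisfies

$$\mathcal G\ \ge\ 2\sum_{l:\ r_l^2<2\tau_l}\left[1-\frac{4\epsilon^4}{\tau_l^2\,(4-r_l^2)^2}\right],\qquad r_l^2=\tau_l^2+\epsilon^2,\tag{4}$$

and every term is positive. If ε < 1 and $2t_\perp>1-\sqrt{1-\epsilon^2}$, the right side is asymptotic to a positive constant times N.

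*Proof.* In one block, define

$$Q_w=|\psi_{n+1}|^2+|\psi_n|^2+w\,\mathrm{Re}\,\psi_{n+1}^\dagger\sigma_z\psi_n .$$

Take w = r²/τ. Then $w\sigma_z=A_s+R_s$, where $R_s$ is real symmetric and anticommutes with $A_s$.

Inside an M-mer, $\psi_{n+1}=-A_s\psi_n-\psi_{n-1}$. Each step conserves

$$|\psi_{n+1}|^2+|\psi_n|^2+\mathrm{Re}\,\psi_{n+1}^\dagger A_s\psi_n .$$

Each step also reverses the sign of $\mathrm{Re}\,\psi_{n+1}^\dagger R_s\psi_n$, because $A_sR_s$ is antisymmetric. So every dimer conserves $Q_w$, whatever the value of s.

Suppose r² < 2τ, so that τ < w < 2. The two lead channels are open and have equal speeds. The form $Q_\tau$ is then proportional to the squared norm of the flux-normalized amplitudes. Moreover,

$$\frac{2-w}{2-\tau}\le\frac{Q_w}{Q_\tau}\le\frac{2+w}{2+\tau}.$$

The singular values $e^{\pm\mu}$ of the sample's transfer matrix in these amplitudes therefore obey

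$$e^{2\mu}\le\frac{(2+w)(2-\tau)}{(2-w)(2+\tau)},\qquad\text{that is,}\qquad \tanh\mu\le\frac{2\epsilon^2}{\tau(4-r^2)}<1 .$$

The two transmission eigenvalues of the block have the form 1 − tanh²μ [11]. Summing over blocks gives (4).

Finally, r² < 2τ means $|\tau-1|<\sqrt{1-\epsilon^2}$. Under the stated conditions this interval meets (0, 2t⊥). Dividing (4) by N then gives a Riemann sum with a positive limit. ∎

The same conserved form explains the peak that SKD found numerically in the two-leg diagonal stripe model. If N = 2 and ε = t⊥ < 1, then w = 2τ. Each channel of a uniform rung τσ_z ± ε has energy either 0 or the corresponding diagonal entry of wσ_z. Uniform dimers therefore conserve $Q_w$ too. Hence E = 0 is a delocalization energy for *arbitrary* aligned dimer sequences on the two legs. The case of identical legs is the critical point of Ref. [6].

### D. Periodic stripe models

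We now test whether periodicity across the legs is what causes delocalization. Consider two ensembles in which every rung potential has period m in i:

- **(a)** The rung potential ranges over all m-periodic sequences of ±ε.
- **(b)** The rung potential takes two values f and f′, which are real m-periodic profiles.

**Theorem 3.** Let N ≥ 2 and m ≥ 2, excluding the case of m = 2 with N odd. For Lebesgue-almost every (t⊥, ε) in (a), and almost every (t⊥, f, f′) in (b),

$$\gamma_N(E)>0\quad\text{for every real }E\text{ and every }M\ge1 .$$

The proof is in Appendix C. The exclusion is necessary: for m = 2 and odd N, the mode (1,0,−1,0,…) decouples and Proposition 1 applies to it.

Taking m ≥ N in (a) covers independent M-mers on the different legs. Taking m = 2 with N even gives ladders that have the transverse periodicity of the staggered model but no delocalization energy.

## IV. Conclusions

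The delocalization energies of the staggered model are given exactly by Theorem 1, and they fix where the momentum dips proposed in Ref. [3] should occur. They rely on the two rung matrices in each block having the same spectrum. Periodicity alone is insufficient, as Theorem 3 shows. The interband resonance also yields a conductance proportional to the width, an observable distinction between staggered and vertical stripes.

We have not computed critical indices or classified the diagonal stripe model. Theorem 3 also leaves open special families of measure zero, such as f′ = −f with m ≥ 3.

## Appendix A: Standard facts and the single chain

We use the following facts about independent, identically distributed products with finitely many possible factors.

**(F1)** In SL(2,ℂ), the exponent is positive if the group generated by the factors is unbounded and preserves no finite set of lines [12].

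**(F2)** For real matrices, let G be the Zariski closure of that group and G° its identity component. Suppose G° is irreducible and G contains a matrix with a simple eigenvalue of strictly largest modulus. Then the largest exponent is simple [9,13]. If G = Sp(2d,ℝ), then $\gamma_d>0$ [9].

**(F3)** The exponents of a block-triangular product are those of its diagonal blocks [14].

**Lemma 1.** Let h, h′ ∈ SL(2,ℂ) have no common eigenvector and generate an unbounded group Γ.

1. If at most one of tr h, tr h′, tr hh′ vanishes, every random product whose factors generate a finite-index subgroup of Γ has positive exponent.
2. If two of them vanish, every random product in Γ that has one of these traceless matrices as a factor has exponent zero.

*Proof.* (1) A finite-index subgroup is unbounded. If it preserved a finite set of lines, so would Γ. That set has at most two lines because Γ is unbounded, and it cannot have just one. Two of h, h′, hh′ would then interchange the two lines, and so be traceless. Now apply (F1).

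(2) The two traceless matrices generate Γ. Their commutator is traceless, and it is invertible because they share no eigenvector. It anticommutes with both, so both interchange its two eigenlines.

The product therefore moves a line by an irreducible two-state Markov chain with uniform stationary law. The logarithmic expansion of any factor, averaged over the two lines, is ½ ln|det| = 0. ∎

*Proof of Proposition 1.* If x is resonant, the product is ± a power of T(x′). Its exponent vanishes exactly when |x′| ≤ 2.

If neither value is resonant, the two matrices have no common complex eigenvector. They generate an unbounded group, since bounded subgroups of SL(2,ℝ) are conjugate into SO(2). When β(x) = 0, Eq. (1) gives

$$\mathrm{tr}\,T(x)^MT(x')^M=2u(x)u(x')\,(xx'/4-1).$$

Lemma 1 completes the proof. ∎

## Appendix B: Proof of Theorem 1

Define θ ∈ (0,π/2) by cos θ = τ/r. Put

$$\nu_s=A_s/r,\qquad P_s=(1+\nu_s)/2,\qquad x_1=E-r,\quad x_2=E+r,\qquad B_i=T(x_i)^M .$$

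The two transfer matrices are

$$g_s=B_1\otimes P_s+B_2\otimes(1-P_s).$$

The ranges of P₊ and P₋ are distinct, nonorthogonal lines. We distinguish three exhaustive cases.

### 1. A resonant channel

Suppose B₁ = ±1; the case B₂ = ±1 is symmetric. Triangularizing B₂ reduces $g_s$ to the diagonal blocks

$$\pm P_s+\lambda(1-P_s),\qquad \pm P_s+\lambda^{-1}(1-P_s),$$

where λ and 1/λ are the eigenvalues of B₂.

If |x₂| ≤ 2, these blocks are unitary, so all exponents vanish. If |x₂| < 2, then B₂ is diagonalizable and the products are bounded.

If |x₂| > 2, take |λ| > 1. The second block is a contraction that preserves length only on the range of $P_s$. The product of this block for s = + and s = − therefore has norm less than 1. Both exponents of the block are negative, so γ₂ > 0.

Thus a resonant energy is delocalized exactly when (A) holds. From now on, neither x₁ nor x₂ is resonant.

### 2. The case tr B₁ ≠ ±tr B₂

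We show that γ₂ > 0. First,

$$g_s+g_s^{-1}=(\mathrm{tr}B_1)\,P_s+(\mathrm{tr}B_2)\,(1-P_s).$$

The complex algebra generated by $g_\pm$ therefore contains $1\otimes P_\pm$, and hence $1\otimes M_2(\mathbb C)$. It then contains $B_1\otimes1$ and $B_2\otimes1$. Since B₁ and B₂ have no common eigenvector, the algebra is all of M₄(ℂ).

Write Λ²ℝ⁴ = ℝ ⊕ W. The symplectic group acts on the five-dimensional space W through SO(3,2). The exponents on W are

$$\pm(\gamma_1+\gamma_2),\qquad \pm(\gamma_1-\gamma_2),\qquad 0 .$$

It suffices to show that the largest is simple. We use the standard isomorphism between the traceless 4×4 matrices, under conjugation, and W ⊕ Λ²W.

Suppose the complexification of W had a proper invariant subspace. Passing to its orthogonal complement if necessary, we may take its dimension to be 1 or 2. Its top exterior power then gives a traceless X ≠ 0 with $g_sX=\chi_sXg_s$, for scalars $\chi_s$.

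The kernel of X is invariant, so X is invertible. Taking the trace of $X^{-1}g_sX=\chi_sg_s$ gives $\chi_s=1$, because $\mathrm{tr}\,g_s=\mathrm{tr}B_1+\mathrm{tr}B_2\ne0$. So X is scalar, a contradiction.

Let G be the Zariski closure of the group acting on W. Since G is irreducible and 5 is prime, Clifford's theorem shows that G° is irreducible or diagonalizable.

A diagonalizable connected subgroup of SO(5,ℂ) has a fixed vector. The fixed space of G° is G-invariant, so in that case G° is trivial and G is finite. But a compact subgroup of SO(3,2) preserves a splitting into positive and negative subspaces, which contradicts irreducibility.

Hence G° is irreducible. Its complexified Lie algebra is semisimple, has rank at most 2, and has a faithful irreducible representation of dimension 5. It is therefore sl₂ or so₅.

The real form is noncompact, by the same splitting argument. So it is so(3,2), or sl₂(ℝ) in its five-dimensional representation. Both corresponding groups contain matrices with a simple dominant eigenvalue, and (F2) gives γ₂ > 0.

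### 3. The case tr B₁ = η tr B₂ with η = ±1

Write tr B₁ = 2β, and choose η = 1 if β = 0. Put

$$B_1=\beta+a+b,\qquad \eta B_2=\beta+a-b,$$

with a and b traceless. Since (a+b)² = (a−b)² = β² − 1, the matrices a and b anticommute. Their squares are real scalars, and Eq. (1) gives

$$a^2+b^2=\beta^2-1,\qquad a^2-b^2=\eta\,u(x_1)u(x_2)\,(x_1x_2/4-1).$$

Nonresonance and |tr B₁| = |tr B₂| leave two possibilities. Either both $|x_i|<2$, or E = 0 and r ≥ 2. In the first, put

$$K=\frac{k_1+k_2}2,\qquad c=\frac{\sin K}{\sqrt{\sin k_1\sin k_2}}>1 .$$

Using $(1-\cos k_1\cos k_2)/(\sin k_1\sin k_2)=2c^2-1$, we obtain three types.

| Type | Condition | a² | b² |
|---|---|---|---|
| I | $e^{iMk_1}=\eta e^{iMk_2}$ | −c²(1−β²) | (c²−1)(1−β²) |
| II | $e^{iMk_1}=\eta e^{-iMk_2}$ | (c²−1)(1−β²) | −c²(1−β²) |
| III | E = 0, r ≥ 2 | u(r)²r²/4 | −u(r)² |

**Reduction to 2×2 matrices.** Neither a² nor b² vanishes. We can therefore choose complex bases in which

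$$a=\alpha\sigma_z,\qquad b=\omega\sigma_x,\qquad \nu_s=\begin{pmatrix}0&e^{-is\theta}\\e^{is\theta}&0\end{pmatrix},$$

where α² = a² and ω² = b². Define

$$B=\beta+\alpha\sigma_z+\omega\sigma_x,\qquad Z=e^{i\theta\sigma_z/2},\qquad h_s=Z^{-s}BZ^s,\qquad C_s=Z^sBZ^s .$$

All these matrices lie in SL(2,ℂ). Let V₊ have basis |11⟩, |22⟩, and let V₋ have basis |12⟩, |21⟩.

The matrix $\beta+a\otimes1+b\otimes\nu_s$ acts as $h_s$ on V₊ and as $h_{-s}$ on V₋. For η = 1, this matrix is $g_s$.

For η = −1, $g_s$ has an additional factor $1\otimes\nu_s$. It then maps V₊ to V₋ by $C_s$, and V₋ to V₊ by $C_{-s}$.

In either case the two subspaces carry SL(2,ℂ) products with the same set of factors. These are $h_\pm$ for η = 1, and the four products $C_sC_{s'}$ for η = −1. The criteria below depend only on this set.

**Subcase η = 1.** Write $h_s=\beta+Y_s$. Then

$$Y_s^2=\beta^2-1,\qquad Y_+Y_-+Y_-Y_+=2\kappa,\qquad \kappa=\beta^2-1-2b^2\sin^2\theta .$$

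It follows that $[Y_+,Y_-]^2=4[\kappa^2-(\beta^2-1)^2]$. So a common eigenvector exists exactly when |κ| = |β² − 1|. The table leaves three possibilities.

- *Type II with c sin θ < 1.* Here |κ| < 1 − β². The real algebra generated by $Y_\pm$ is the quaternions, and $h_\pm$ are unit quaternions. All products are bounded.
- *Type II with c sin θ = 1.* There is a common eigenvector, and the eigenvalues have modulus one. The exponent vanishes by (F3).
- *All other cases.* Here |κ| > |β² − 1|, so there is no common eigenvector.

In the last possibility the group is unbounded. In type III, the powers of $h_s$ already grow. In types I and II, a bounded group would be conjugate into SU(2), where the Cauchy–Schwarz inequality gives |κ| ≤ 1 − β². By Lemma 1, the exponent vanishes exactly when β = 0.

The condition β = 0 is (C). Type II with η = 1 means K = πj/M. With δ = (k₁−k₂)/2,

$$E=2\cos K\cos\delta,\qquad r=2\sin K\sin\delta,\qquad \sin k_1\sin k_2=\sin^2K-\sin^2\delta .$$

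Hence c sin θ ≤ 1 is equivalent to sin δ ≤ sin K cos θ, that is, to r² ≤ 2τ sin²K. Eliminating δ gives (B).

Conversely, the inequality in (B) implies sin δ < sin K, so both $|x_i|<2$. A point of (B) with a resonant channel therefore already belongs to (A).

**Subcase η = −1.** Here β ≠ 0, and

$$C_s=(\beta\cos\theta+is\alpha\sin\theta)+d_s\sigma_z+\omega\sigma_x,\qquad d_s=\alpha\cos\theta+is\beta\sin\theta .$$

An eigenvector (v₁,v₂) satisfies $2d_sv_1v_2=\omega(v_1^2-v_2^2)$. Since ω ≠ 0, it determines $d_s$. As d₊ ≠ d₋, the matrices $C_\pm$ have no common eigenvector.

They also generate an unbounded group. In types II and III, α is real and nonzero, so tr $C_s$ is not real. In type I, the Cauchy–Schwarz argument applies to

$$C_{-s}C_s=h_s^2=2\beta^2-1+2\beta Y_s .$$

The products $C_sC_{s'}$ generate a subgroup of index at most two, so Lemma 1 applies. We have

$$\mathrm{tr}\,C_++\mathrm{tr}\,C_-=4\beta\cos\theta\ne0,\qquad \mathrm{tr}\,C_+C_-=2(2\beta^2-1).$$

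The exponent therefore vanishes exactly when β² = 1/2 and β cos θ = ±iα sin θ. This forces type I and c tan θ = 1, which is (D). ∎

## Appendix C: Proof of Theorem 3

### 1. Minimal subspaces

The rung matrices have no common eigenvector. Such a vector would be an eigenvector of all differences of rung potentials. It would then be supported on one residue class modulo m. In (b), this uses the generic condition that f − f′ takes distinct values on the classes.

The vector would thus be an eigenvector of S. Since S moves it to other classes, it would lie in ker S. That kernel is nonzero only for odd N, when it is spanned by (1,0,−1,…). This vector lies in one class only for m = 2, which is the excluded case.

Split ℝ^N into minimal subspaces invariant under all rung matrices. Each has dimension d ≥ 2. It suffices to prove $\gamma_d>0$ on each.

### 2. Generic parameters

Each rung matrix is a Jacobi matrix, so its spectrum is simple. We impose two conditions.

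**(G1)** No two eigenvalues of the rung matrices differ by a nonzero number of the form 2cos πq − 2cos πq′, with q, q′ rational.

This excludes countably many points on each ray in parameter space. It has the following consequence, for any p ≥ 1 and any real subspace Σ:

**(∗)** If ℂ² ⊗ Σ is invariant under $T(E-A)^p$, then Σ is invariant under A.

Indeed, by Eq. (1), $T(x)^p=T(x')^p$ with x ≠ x′ requires both x and x′ to lie in 2cos πℚ. So $a\mapsto T(E-a)^p$ is injective on the spectrum of A. Thus A is a polynomial in the four blocks of $T(E-A)^p$.

For the second condition, let A have eigenvalues $a_l$, and define $\lambda_l$ by $\lambda_l+1/\lambda_l=E-a_l$. Call A *free* at E if $\prod_l\lambda_l^{n_l}=1$, with integer $n_l$, forces all $n_l=0$. Let D(A) be the set of real energies at which A is not free.

The set D(A) is countable. Otherwise one nontrivial relation would hold identically, by analyticity. Take the largest $a_l$ with $n_l\ne0$, and continue E around $a_l+2$. This inverts $\lambda_l$ and no other factor in the relation. It would give $\lambda_l^{2n_l}\equiv1$, which is false.

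Let A₁ and A₂ be the uniform rungs t⊥S ± ε in (a), and the two rungs in (b).

**(G2)** The sets D(A₁) and D(A₂) are disjoint.

Adding a constant to A translates D(A). So (G2) excludes countably many ε in (a), and countably many relative offsets of f and f′ in (b). All parameter sets excluded in this Appendix are countable unions of semialgebraic sets, so Fubini's theorem shows that they have measure zero.

### 3. Reduction to invariant subspaces

Fix E. By (G2), one of A₁ and A₂ is free at E; call it A₁. On a minimal subspace, let $e_l$ be its eigenvectors and put

$$v_l^\pm=(\lambda_l^{\pm1},1)\otimes e_l .$$

Let G ⊂ Sp(2d,ℂ) be the Zariski closure of the group generated by the transfer matrices. Freeness implies that G° contains the maximal torus diagonal in the basis $v_l^\pm$. Its Lie algebra is therefore the torus algebra plus a sum of root spaces.

Suppose G° is irreducible. Then any weight can be reached from any other by a chain of its roots. Every difference of two distinct weights is a root of sp(2d), and the roots of a subalgebra are closed under addition whenever the sum is a root. So all roots occur, G = Sp(2d,ℂ), and (F2) finishes the proof.

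It remains to exclude a proper nonzero G°-invariant subspace U. Such a subspace is spanned by some of the $v_l^\pm$. It is invariant under $T(E-A)^p$ for every rung A, where p = M[G:G°].

By (∗) and minimality, U is not of the form ℂ² ⊗ span{e_l : l ∈ I}. So, for some l, it contains exactly one of $v_l^\pm$.

### 4. Ensemble (a)

Let $U^\perp$ be the symplectic complement. The invariant subspace $U\cap U^\perp$ is spanned by the unpaired vectors of U.

The matrices A₁ and A₂ differ by ±2ε, so $T(E-A_2)^p$ preserves each plane $\mathbb C^2\otimes e_l$. Every unpaired vector is therefore one of its eigenvectors. Let $a_l'\ne a_l$ be the eigenvalue of A₂ on $e_l$. Equation (1) forces $E-a_l'\in2\cos\pi\mathbb Q$.

By (G1), this can happen for only one l. So $U\cap U^\perp$ is a single line, spanned by $(\lambda,1)\otimes e_l$.

Now take any rung A = t⊥S + εF, where F is diagonal with entries ±1. The line is invariant under $T(E-A)^p$. Expand $e_l$ in eigenvectors of A. Each eigenvalue a that occurs must satisfy $a=a_l$ or $E-a\in2\cos\pi\mathbb Q$. In the second case $a=a_l'$, by (G1).

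Write $t_\perp Se_l=\tau e_l$, so that $\{a_l,a_l'\}=\{\tau\pm\epsilon\}$. Then

$$0=[(A-\tau)^2-\epsilon^2]\,e_l=\epsilon\,(t_\perp S-\tau)Fe_l .$$

Since S has simple spectrum, $Fe_l$ is parallel to $e_l$ for every F. This makes $e_l$ a common eigenvector, a contradiction.

### 5. Ensemble (b)

Suppose first that A₂ is also free at E. Then G° contains both one-step matrices, and hence

$$T(E-A_1)\,T(E-A_2)^{-1}=\begin{pmatrix}1&A_2-A_1\\0&1\end{pmatrix}.$$

Let I′ be the set of l for which U contains at least one of $v_l^\pm$. Let I ⊊ I′ be the set for which it contains both. Invariance of U shows that A₂ − A₁ maps span{e_l : l ∈ I′} into span{e_l : l ∈ I}. This is impossible when f − f′ has no zero entry, which holds almost everywhere.

Suppose next that A₂ is not free at E. Replace A₂ by A₂ + μ. We show that U can exist for only countably many μ.

Now E′ = E − μ lies in the countable set D(A₂). Fix E′, the power p, and the labels of the vectors spanning U = U(E). The matrix $R=T(E'-A_2)^p$ is then independent of E.

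If R preserved U(E) for uncountably many E, it would preserve every analytic continuation of U(E). By (G1), the branch points $a_l\pm2$ are distinct. Continuation can therefore interchange $v_l^+$ and $v_l^-$ for any chosen set of indices.

The intersection of all the resulting subspaces is ℂ² ⊗ span{e_l : l ∈ I}. By (∗) and minimality, I is empty.

Choose l ∈ I′, and intersect U with the subspace obtained by interchanging at every index except l. This gives one of the lines $\mathbb Cv_l^\pm$, and continuation gives the other. So R preserves $\mathbb C^2\otimes e_l$. By (∗), $e_l$ is a common eigenvector, a contradiction.

Only countably many E, and hence countably many μ = E − E′, remain. Excluding these offsets, and those obtained by exchanging A₁ and A₂, completes the proof. ∎
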